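\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\row}{\mathsf{row}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\rw}[1]{\langle #1\rangle}

\title{A Faster Algorithm for the Robinson--Schensted Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Robinson--Schensted correspondence turns a permutation of length $n$ into a pair of Young tableaux
by repeatedly bumping elements from one row to the next. The fastest known algorithm for computing this pair,
due to Tiskin [ESA 2022], takes $\Oh(n^{3/2})$ time. Performing the bumps one at a time cannot be
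any faster, as already a random permutation causes $\Theta(n^{3/2})$ of them. We show that the number of bumps
is not a barrier, by giving a deterministic word RAM algorithm that computes both tableaux in
$\Oh(n^{3/2}/\log^{3/2}n)$ time and linear space. It uses dual equivalence to reduce an arbitrary permutation
to one made of $\Oh(\sqrt n)$ monotone runs, for which the bumps can be tabulated. The same bounds hold for the
inverse correspondence and for Knuth's generalisation to repeated letters.
\end{abstract}

\section{Introduction}

The standard way to find the length of a longest increasing subsequence is to scan the input while
maintaining a sorted row. Each new element replaces, or \emph{bumps}, the smallest larger element of the row,
and is appended if there is none. If the bumped elements are inserted in the same way into a second row, those
bumped from there into a third one, and so on, we obtain a Young tableau $P$. A second tableau $Q$ records when each
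cell was created. The resulting bijection of Robinson~\cite{Robinson} and Schensted~\cite{Schensted} is a
basic tool of algebraic combinatorics. For example, the first $k$ rows of $P$ have as many cells as the largest
union of $k$ increasing subsequences~\cite{Greene}, and $P$ itself is the normal form of the input under Knuth
equivalence~\cite{Knuth}. We study how quickly the bijection can be computed.

\begin{framed}
\noindent\textbf{Problem:} Robinson--Schensted Correspondence

\noindent\textbf{Input:} a permutation $w[1..n]$ of $\{1,\ldots,n\}$

\noindent\textbf{Output:} the insertion tableau $P(w)$ and the recording tableau $Q(w)$.
\end{framed}

Following the definition may take $\Theta(n^{2})$ bumps. However, each cell of a tableau lies in one of the first
$\sqrt n$ rows or one of the first $\sqrt n$ columns, and reversing the permutation transposes $P$.
This leads to an $\Oh(n^{3/2}\log n)$ time algorithm, implicit in the work of Viennot~\cite{Viennot} and of
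Felsner and Wernisch~\cite{FW}. Tiskin~\cite{Tiskin} made it explicit and improved the time to $\Oh(n^{3/2})$ with
doubling search. This is the limit for algorithms that carry out every bump: a tableau with row lengths
$\lambda_1,\lambda_2,\ldots$ is built with $\sum_k(k-1)\lambda_k$ bumps, which is $\Theta(n^{3/2})$ for a square, and also
on average for a random permutation~\cite{Romik}. The same exponent appears in the study of Young tableau
bijections by Pak and Vallejo~\cite{PV}. They describe these maps as taking roughly $N^{3/2}$ operations on inputs
encoded by $N$ integers, and point out that they prove only the upper bound.

The usual way past such a barrier is the ``Four Russians'' technique~\cite{ADKF}, which Masek and
Paterson~\cite{MP} applied to edit distance by tabulating blocks of a table of small differences.
Here it has no obvious starting point. The bumped elements are $\Theta(\log n)$-bit numbers, and which of them
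meet depends on the input.

\paragraph{Our contribution.}
We compute the correspondence in asymptotically fewer than $n^{3/2}$ steps.

\begin{theorem}\label{thm:main}
On the word RAM, the tableaux $P(w)$ and $Q(w)$ of a permutation $w$ of length $n$ can be computed deterministically in
$\Oh(n^{3/2}/\log^{3/2}n)$ time and $\Oh(n)$ space. Within the same bounds, $w$ can be recovered from $P(w)$ and $Q(w)$.
\end{theorem}

The bounds carry over to the Robinson--Schensted--Knuth correspondence, rectification by jeu de taquin,
the Sch\"utzenberger involution, and testing Knuth equivalence, where $n$ is the number of letters or cells.

\paragraph{Overview of the paper.}
We need two procedures, one that solves special instances and one that creates them.

The first, in Section~\ref{sec:first}, assumes that both $w$ and $w^{-1}$ consist of $\Oh(\sqrt n)$ monotone runs.
It is then enough to count the bumps involving each pair of runs in each row. The counts form a three-dimensional array
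of side $\Oh(\sqrt n)$, obey a local rule, and are constant on average. This lets us handle a typical box of side
$\Theta(\sqrt{\log n})$ with a constant number of table lookups.

The second, in Section~\ref{sec:second}, rearranges the letters of an arbitrary permutation within a constant number of
intervals so that they form few runs. It relies on Haiman's dual equivalence~\cite{Haiman}, which allows us to undo the
rearrangement directly on the tableaux. Rearranging and undoing both take recursive calls on shorter permutations.

Section~\ref{sec:combine} puts the procedures together and shows that the recursive calls do not dominate the
running time. Section~\ref{sec:inverse} adapts both procedures to the inverse correspondence, which the recursion also needs.

\section{Preliminaries}

We use the word RAM with words of $\Omega(\log n)$ bits, and measure space in words. Logarithms are binary.

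A \emph{tableau} is an arrangement of distinct integers into left-justified rows of non-increasing lengths, numbered from the top,
such that the entries increase along rows and down columns. The sequence of row lengths is its \emph{shape}.
We write $T^{\top}$ for the transpose of $T$. The word $\row(T)$ lists the rows of $T$ from the last to the first, each from left to right.
The word $\col(T)$ lists the columns from left to right, each from bottom to top.

A \emph{point set} is a finite $S\subseteq\mathbb Z^{2}$ in which no two points agree in either coordinate. We call $x$ the \emph{position} and
$y$ the \emph{value} of a point $(x,y)$. All coordinates will be $\Oh(n)$ in absolute value, so sorting them takes $\Oh(n)$ time.
Let $S^{-1}=\{(y,x):(x,y)\in S\}$ and $\overline S=\{(-x,y):(x,y)\in S\}$.
A word $u$ with distinct letters is identified with the set of points $(x,u[x])$. For an interval $I$, the word $u|_I$ is obtained from $u$ by
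erasing the letters outside $I$.

Following Viennot~\cite{Viennot}, we organise the insertions row by row. Let $S_0=S$. To obtain the $k$-th rows of $P(S)$ and $Q(S)$,
start with both of them empty and scan the points $(x,y)\in S_{k-1}$ by increasing position. If no entry in the row of $P(S)$ exceeds $y$, append $y$ to it,
and append $x$ to the row of $Q(S)$. Otherwise, $y$ bumps the smallest entry $y'>y$, and the point $(x,y')$ is added to $S_k$.
Thus, $P(S_k)$ and $Q(S_k)$ are $P(S)$ and $Q(S)$ without their first $k$ rows.

The following facts are classical and go back to Schensted, Sch\"utzenberger, and Knuth. See~\cite[Chapters 2--4 and Appendix A]{Fulton}, and
\cite[Lemma 7.23.1]{Stanley} for (c).

\begin{proposition}\label{pro:basic}
\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item For fixed sets of values and positions, $S\mapsto(P(S),Q(S))$ is a bijection onto the pairs of tableaux of equal shape with these sets of entries.
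Moreover, $P(S^{-1})=Q(S)$.
\item $P(\row(T))=P(\col(T))=T$ for every tableau $T$.
\item If $x<x'$ are consecutive positions of $S$, then the value at $x$ exceeds the value at $x'$ exactly when $x'$ lies in a strictly lower row of $Q(S)$ than $x$.
\item $P(\overline S)=P(S)^{\top}$, and $Q(\overline S)$ depends only on $Q(S)$.
\item If $P(u)=P(v)$, then $P(u|_I)=P(v|_I)$ for every interval $I$.
\end{enumerate}
\end{proposition}

Let $u$ be a permutation of an interval containing $i-1$, $i$, and $i+1$. The \emph{move} $d_i$ does nothing if $i$ occurs in $u$ between $i-1$ and $i+1$.
Otherwise, it swaps the leftmost and the rightmost of these three letters. We use two properties of the moves, see Haiman~\cite[Section 2]{Haiman}
or the summary in~\cite[Section 2.4]{Roberts}.

\begin{proposition}\label{pro:dual}
Let $u$ and $v$ be permutations of the same interval.
\begin{enumerate}[label=(\alph*),nosep]
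\item $Q(u)=Q(v)$ exactly when some sequence of moves transforms $u$ into $v$.
\item $\row(P(d_iu))=d_i\,\row(P(u))$ for every move $d_i$.
\end{enumerate}
\end{proposition}

A \emph{signed partition} of size $m$ is a sequence of $m$ disjoint, possibly empty, intervals of integers, called \emph{blocks}.
The blocks are listed from left to right, and each has a sign $+$ or $-$. A tableau \emph{respects} the partition if the blocks cover its entries and the following holds.
When we go through its entries from one block in increasing order, their row numbers never increase if the sign is $+$, and strictly increase if the sign is $-$.

A point set $S$ is \emph{aligned} with signed partitions $X$ and $Y$ if $Q(S)$ respects $X$ and $P(S)$ respects $Y$.
By Proposition~\ref{pro:basic}(a,c), this says that the points with positions in one block of $X$ form an increasing sequence for the sign $+$ and
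a decreasing sequence for the sign $-$, and likewise for the points with values in one block of $Y$.
A permutation is \emph{$m$-simple} if it is aligned with two partitions of size $m$. The smallest such partitions can be found in $\Oh(n)$ time,
either from the permutation or from its tableaux, by greedily making each block as long as possible.

\section{First Procedure}
\label{sec:first}

Our aim here is to compute the tableaux of an $\Oh(\sqrt n)$-simple permutation in $\Oh(n^{3/2}/\log^{3/2}n)$ time.

Let $M=\Oh(\sqrt n)$ be a power of two with $M\ge\sqrt n$. Consider a set $S$ of at most $n$ points that is aligned with blocks
$X_1,\ldots,X_M$ of signs $\varepsilon_1,\ldots,\varepsilon_M$ and blocks $Y_1,\ldots,Y_M$ of signs $\delta_1,\ldots,\delta_M$; we add empty blocks if necessary.
A tableau still respects a partition after its first row is removed, so every $S_k$ is aligned with the same blocks.
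The point of alignment is that counting elements becomes as good as knowing them.

\begin{lemma}\label{lem:counts}
Given the signed partitions, each of the following takes $\Oh(n)$ time.
\begin{enumerate}[label=(\roman*),nosep]
\item Recovering the first $M$ rows of $P(S)$ or $Q(S)$ from the set of all its entries and the number of entries from each block in each of these rows.
\item Recovering $S$ from its set of positions, its set of values, and the numbers $|S\cap(X_i\times Y_j)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), treat all the remaining rows as a single row $M+1$, whose counts follow by subtraction. Within a block, the row number is a monotone
function of the entry with a known direction, so the counts determine it.
For (ii), the index $j$ of the block containing the value of a point is monotone along the positions in $X_i$, with direction $\varepsilon_i$.
Hence the counts determine the positions of the points in $X_i\times Y_j$. Their values are found symmetrically, and $\varepsilon_i$ tells us how to
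match the positions with the values. In both cases we spend $\Oh(n+M^{2})=\Oh(n)$ time.
\end{proof}

For $0\le k\le M$, let $c_k[i][j]=|S_k\cap(X_i\times Y_j)|$. For $1\le k\le M$ and $0\le i,j\le M$, consider the $k$-th row of the insertion tableau
just after we have inserted the points of $S_{k-1}$ with positions in $X_1\cup\ldots\cup X_i$. Let $L_k[i][j]$ be the number of its entries in $Y_1\cup\ldots\cup Y_j$.
We work with the differences
\[
a_k[i][j]=L_k[i][j]-L_k[i][j-1],\qquad b_k[i][j]=L_k[i][j]-L_k[i-1][j].
\]
Both are non-negative, the latter because an entry is only ever replaced by a smaller one. We have $a_k[0][j]=b_k[i][0]=0$.
Further, $a_k[M][j]$ is the number of entries from $Y_j$ in the $k$-th row of $P(S)$, and $b_k[i][M]$ is the number of entries from $X_i$ in the $k$-th row of $Q(S)$.

For non-negative integers $a,b,c$, define
\begin{align*}
\varphi_{++}(a,b,c)&=\min\{a,b\}, & \varphi_{+-}(a,b,c)&=\min\{a,b+c\},\\
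\varphi_{-+}(a,b,c)&=\min\{a+c,b\}, & \varphi_{--}(a,b,c)&=\max\{0,\min\{a,1\}+\min\{b,1\}+c-1\},
\end{align*}
and let
\[
F_{\varepsilon\delta}(a,b,c)=(a+c-c',\;b+c-c',\;c'),\quad\text{where } c'=\varphi_{\varepsilon\delta}(a,b,c).
\]
In all four cases $0\le c'\le\min\{a,b\}+c$, so the results are non-negative. Each $F_{\varepsilon\delta}$ preserves $a+b+2c$.
These maps are a form of the local rules for Fomin's growth diagrams~\cite{Fomin}. See Krattenthaler~\cite{Krattenthaler} for four variants of those rules,
Muth~\cite{Muth} for signed alphabets, and Petrov~\cite{Petrov} for the three-dimensional view. We prove the form that we need directly.

\begin{lemma}\label{lem:rule}
For all $1\le i,j,k\le M$,
\[
(a_k[i][j],\,b_k[i][j],\,c_k[i][j])=F_{\varepsilon_i\delta_j}(a_k[i-1][j],\,b_k[i][j-1],\,c_{k-1}[i][j]).
\]
Moreover, $a_k[i][j]\le1$ if $\delta_j=-$, and $b_k[i][j]\le 1$ if $\varepsilon_i=-$.
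\end{lemma}

\begin{proof}
Denote the three arguments by $a,b,c$ and the numbers on the left by $a',b',c'$. The row contains the values that have been inserted and not yet bumped, so
\[
L_k[i][j]=\sum_{i'\le i}\sum_{j'\le j}\bigl(c_{k-1}[i'][j']-c_k[i'][j']\bigr).
\]
Taking differences gives $a'-a=b'-b=c-c'$. It remains to find $c'$.

Call a value \emph{middle} if it is in $Y_j$, and \emph{low} if it is in an earlier block. Consider the insertions with positions in $X_i$.
The row starts with $a$ middle entries, receives $c$ new ones, and loses $c'$ of them. Inserting a value from a later block affects neither low nor middle entries.
Call an insertion of a low value \emph{effective} if it does not bump a low entry. Only these insertions change the number of low entries, each by one,
so there are exactly $b$ of them. An effective insertion bumps a middle entry whenever the row has one.

Now we use that $S_{k-1}$ is aligned. If $\delta_j=+$, a middle value is larger than all middle values inserted before it, so it never bumps a middle entry.
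If $\delta_j=-$, it is smaller than all of them, so it bumps a middle entry whenever the row has one. In this case the row never holds two middle entries, so $a,a'\le1$.
If $\varepsilon_i=+$, the low values arrive before the middle ones. If $\varepsilon_i=-$, they arrive after them. In this case each low value except the first finds
its larger predecessor in the row and is not effective, so $b\le1$. The same argument applied to low and middle values together gives $b'\le1$.
There are four cases.
\begin{enumerate}[nosep]
\item $\varepsilon_i=+$, $\delta_j=+$. The $b$ effective insertions meet $a$ middle entries, so $c'=\min\{a,b\}$.
\item $\varepsilon_i=-$, $\delta_j=+$. They meet $a+c$ middle entries, so $c'=\min\{a+c,b\}$.
\item $\varepsilon_i=+$, $\delta_j=-$. The points in $X_i\times Y_j$ are both increasing and decreasing, so $c\le1$. No low value follows the new middle value,
so only the old one can be bumped. If it exists, it is bumped exactly when $b+c\ge1$. Hence $c'=\min\{a,b+c\}$.
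\item $\varepsilon_i=-$, $\delta_j=-$. If $a+c=0$ then $c'=0$. Otherwise, each of the $a+c$ middle values but the last is bumped by the next one, and the last
is bumped exactly when $b=1$. Hence $c'=\max\{0,a+b+c-1\}$. \qedhere
\end{enumerate}
\end{proof}

We view Lemma~\ref{lem:rule} as a \emph{network} of $M^{3}$ nodes. Node $(i,j,k)$ receives $a$, $b$, and $c$ on wires coming from
$(i-1,j,k)$, $(i,j-1,k)$, and $(i,j,k-1)$, applies $F_{\varepsilon_i\delta_j}$, and passes the results on in the same three directions.
The inputs of the network are $a_k[0][j]$, $b_k[i][0]$, and $c_0[i][j]$. Its outputs are $a_k[M][j]$, $b_k[i][M]$, and $c_M[i][j]$.
A \emph{cross-section} consists of $M^{2}$ parallel wires: all $a$-wires with a fixed $i$, all $b$-wires with a fixed $j$, or all $c$-wires with a fixed $k$.

\begin{lemma}\label{lem:section}
The numbers on any cross-section sum to at most $n$.
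\end{lemma}

\begin{proof}
Both $\sum_j a_k[i][j]=L_k[i][M]$ and $\sum_i b_k[i][j]=L_k[M][j]$ are at most the length of the $k$-th row of $P(S)$, and these lengths sum to at most $n$.
Also, $\sum_{i,j}c_k[i][j]=|S_k|\le n$.
\end{proof}

Evaluating the network node by node takes $\Oh(n^{3/2})$ time. By Lemma~\ref{lem:section}, an average wire carries at most $1$, which suggests tabulation.
Individual wires can still carry large numbers, so we use a variable-length code and let the size of a tabulated box depend on its contents.

Let $B$ be the largest power of two with $B^{2}\le\alpha\log n$, where the constant $\alpha$ is chosen below. We may assume that $n$ exceeds a suitable constant, so that
$B\ge1$ and $B^{2}=\Theta(\log n)$. For each $h=B,B/2,\ldots,1$, partition the nodes into $h\times h\times h$ \emph{boxes}, and put $r_h=(B/h)^{2}$.
A box has three input faces and three output faces, each with $h^{2}$ wires. Its \emph{weight} $s$ is the sum of the numbers on its input faces.
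As every node preserves $a+b+2c$, the numbers on its output faces sum to at most $2s$.
The box is \emph{light} if $s\le h^{2}2^{r_h}$, and \emph{heavy} otherwise.

The \emph{code} of a number $z$ is its binary representation without leading zeros, followed by the symbol $\#$. It has at most $2+\log(1+z)$ symbols.
The code of a face of side $h>1$ is the concatenation of the codes of its four quadrants in a fixed order.
By concavity of the logarithm, three faces of side $h$ whose numbers sum to at most $s$ have codes of total length at most
\begin{equation}\label{eq:length}
3h^{2}\bigl(2+\log(1+s/h^{2})\bigr).
\end{equation}
Therefore, the input faces of a light box take at most $3h^{2}(r_h+3)\le12B^{2}$ symbols, and its output faces take at most $3h^{2}(r_h+4)\le15B^{2}$ symbols.

We represent the three symbols by the three non-zero pairs of bits, and pack $B^{2}$ symbols in a word. For every possible content of such a word, we precompute
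the list of occurrences of $\#$. Then a string of length $\ell$ can be cut after a prescribed number of $\#$s in $\Oh(1+\ell/B^{2})$ time.
Concatenating strings of total length $\ell$ takes the same time using shifts.

The main table is indexed by a string of at most $12B^{2}$ symbols together with at most $2B$ signs, so by $26B^{2}$ bits.
Suppose that the string is the concatenation of the codes of three faces of side $h$; note that $h$ is determined by the number of $\#$s.
The entry says whether a box with these input faces is light. If so, it also stores the codes of the output faces, computed for the given $h$ signs $\varepsilon_i$ and $h$ signs $\delta_j$.
Each entry is found by direct simulation in time polynomial in $B$. We take $\alpha=1/52$, so the table has at most $\sqrt n$ entries and is built in $o(n)$ time.
We also pack the signs of every dyadic range of at most $B$ indices into a word, in $\Oh(M)$ total time.

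We now go through the boxes of side $B$ in lexicographic order and apply Algorithm~\ref{alg:box} to each.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\Procedure{Evaluate}{box of side $h$, codes of its input faces}
  \If{the codes have at most $12B^{2}$ symbols in total \textbf{and} the table says ``light''}
    \State \Return the codes stored in the table
  \EndIf
  \If{$h=1$}
    \State decode the three numbers symbol by symbol and apply $F_{\varepsilon_i\delta_j}$
    \State \Return the codes of the three results
  \EndIf
  \State cut the code of each input face into the codes of its quadrants
  \For{each of the eight sub-boxes of side $h/2$, in lexicographic order}
    \State call \textsc{Evaluate} on the sub-box, whose input faces are now known
  \EndFor
  \State \Return the codes of the output faces, concatenated from their quadrants
\EndProcedure
\end{algorithmic}
\caption{Compute the output faces of a box}
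\label{alg:box}
\end{algorithm}

A call on a light box takes constant time. Such a call is either one of the $(M/B)^{3}$ initial calls or one of the eight calls made by a heavy box.
So we only need to account for the heavy boxes.

\begin{lemma}\label{lem:heavy}
The total time spent on heavy boxes is $\Oh(nM/B^{3})$.
\end{lemma}

\begin{proof}
Take a heavy box of side $h$ and weight $s$. Write $r=r_h$ and $\mu=s/(h^{2}2^{r})$, so $\mu>1$. By~\eqref{eq:length}, the codes of its six faces have
$\Oh(h^{2}(r+\log\mu))$ symbols. If $h>1$, cutting and concatenating them takes $\Oh(1+(r+\log\mu)/r)$ time, and faces are handed from one sub-box to another by pointers.
If $h=1$, we spend $\Oh(r+\log\mu)$ time. In both cases, the time outside the recursive calls is $\Oh(r\mu)$.

The input faces of all boxes of side $h$ partition $3M/h$ cross-sections. By Lemma~\ref{lem:section}, the weights of these boxes sum to at most $3nM/h$.
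Since $h=B/\sqrt r$, the heavy ones cost
\[
\Oh\Bigl(\frac{r}{h^{2}2^{r}}\cdot\frac{nM}{h}\Bigr)=\Oh\Bigl(\frac{nM}{B^{3}}\cdot\frac{r^{5/2}}{2^{r}}\Bigr).
\]
The sum of $r^{5/2}/2^{r}$ over $r=1,4,16,\ldots$ converges, and the lemma follows.
\end{proof}

Encoding the inputs of the network and decoding its outputs takes $\Oh(M^{2}+n)$ time, even symbol by symbol. Altogether, we evaluate the network in
\[
\Oh\bigl(n+(M^{3}+nM)/B^{3}\bigr)=\Oh(n^{3/2}/\log^{3/2}n)
\]
time. We store only the most recent face on each of the $3(M/B)^{2}$ axis-parallel lines of boxes. No wire carries more than $n$, so
a face occupies $\Oh(B^{2})$ words, and the space is $\Oh(n)$.

Finally, we explain how to obtain the whole tableaux of an $\Oh(\sqrt n)$-simple permutation $S=w$. One evaluation and Lemma~\ref{lem:counts}(i) give the first $M$ rows of $P(w)$ and $Q(w)$.
The entries missing from these rows are the values and the positions of $R=S_M$. We also know $c_M$, so Lemma~\ref{lem:counts}(ii) recovers $R$.
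The remaining rows form $P(R)$ and $Q(R)$, and each has at most $n/(M+1)<M$ cells. Hence $P(\overline R)=P(R)^{\top}$ has fewer than $M$ rows.
The set $\overline R$ is aligned with the partitions obtained by reflecting the blocks $X_i$ and flipping all the signs $\varepsilon_i$ and $\delta_j$.
A second evaluation thus gives all of $P(\overline R)$, and so $P(R)$. A third, with $R^{-1}$ in place of $R$, gives $Q(R)=P(R^{-1})$.

\section{Second Procedure}
\label{sec:second}

Next we show how to make the values of any permutation form $\Oh(\sqrt{tn})$ monotone runs, at the price of $2t$ instances of length at most $\lceil n/t\rceil$.
Here $t$ is a constant that we will choose in Section~\ref{sec:combine}.

Split $\{1,\ldots,n\}$ into intervals $I_1,\ldots,I_t$, each with at most $\lceil n/t\rceil$ elements.
The \emph{profile} of a permutation $w$ is the tuple $(P(w|_{I_1}),\ldots,P(w|_{I_t}))$.
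Let $U=(U_1,\ldots,U_t)$ be a tuple of tableaux such that $U_p$ has the same entries and the same shape as $P(w|_{I_p})$.
By Proposition~\ref{pro:basic}(a), there is a unique word with insertion tableau $U_p$ and recording tableau $Q(w|_{I_p})$.
For every $p$, write this word into the places of $w$ occupied by the letters from $I_p$. We call this \emph{rewriting}, and denote the result by $w\rw U$.

The profile of $w\rw U$ is $U$. Rewriting does not change the tableaux $Q(w|_{I_p})$, so rewriting $w\rw U$ with the original profile restores $w$.
To rewrite $w$, we solve $t$ instances of the correspondence and $t$ instances of its inverse, and spend $\Oh(n)$ additional time.
Along the way we learn the profile of $w$.

Both notions extend to a tableau $T$ with entries $1,\ldots,n$. Its profile is that of $\row(T)$, and $T\rw U$ is obtained by writing the word $\row(T)\rw U$ back into the cells of $T$.
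The following consequence of dual equivalence says that it does not matter whether we rewrite before or after applying the correspondence.

\begin{lemma}\label{lem:commute}
A permutation $w$ and its tableau $P(w)$ have the same profile. Moreover, $Q(w\rw U)=Q(w)$ and $P(w\rw U)=P(w)\rw U$.
\end{lemma}

\begin{proof}
Let $\rho=\row(P(w))$. By Proposition~\ref{pro:basic}(b) we have $P(\rho)=P(w)$, so the first claim follows from Proposition~\ref{pro:basic}(e).

By Proposition~\ref{pro:dual}(a), some sequence of moves transforms $w|_{I_p}$ into $w\rw U|_{I_p}$.
A move looks only at the relative order of its three letters. Hence, if these letters lie in $I_p$, applying it to a whole permutation applies it to the
restriction to $I_p$ and leaves the other letters in place. Concatenating the sequences for all $p$, we obtain a sequence of moves $D$ with $Dw=w\rw U$.
Therefore $Q(w\rw U)=Q(w)$, and in particular the shape does not change.

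By Proposition~\ref{pro:dual}(b), $\row(P(Dw))=D\rho$. Each interval $I_p$ occupies the same places in $D\rho$ as in $\rho$.
Also, $(D\rho)|_{I_p}$ arises from $\rho|_{I_p}$ by moves, so the two words have the same recording tableau.
By the first claim applied to $Dw$, the profile of $D\rho$ is $U$. These three properties define $\rho\rw U$, so $\row(P(w\rw U))=\rho\rw U$.
\end{proof}

We are thus free to choose a convenient profile. Given an interval of $\ell$ integers and a shape with $\ell$ cells, place the integers in increasing order as follows.
First fill the top $\lfloor\sqrt\ell\rfloor$ rows (or all rows, if there are fewer), one after another, from left to right. Then fill what is left of the columns, one after another, from top to bottom.
Every cell is filled after its left and upper neighbours, so we obtain a tableau, which we call \emph{normal}.
To \emph{normalise} a permutation or a tableau, we rewrite it with the normal tableaux of the shapes that occur in its profile.

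\begin{lemma}\label{lem:normal}
If all tableaux in the profile of $w$ are normal, then $P(w)$ respects a signed partition of size at most $2\sqrt{tn}$.
\end{lemma}

\begin{proof}
Consider a normal tableau with $\ell$ cells. Each row below the top $\lfloor\sqrt\ell\rfloor$ has at most $\ell/(\lfloor\sqrt\ell\rfloor+1)<\sqrt\ell$ cells.
So we have filled at most $\sqrt\ell$ rows and at most $\sqrt\ell$ parts of columns, each with an interval of integers.
Give the former intervals the sign $+$ and the latter the sign $-$. The normal tableau respects this partition.
By Proposition~\ref{pro:basic}(a,c), the letters of each block occur in $w|_{I_p}$ in increasing or decreasing order, according to the sign.
They occur in the same order in $w$, so $P(w)$ respects the union of these $t$ partitions.
Its size is at most $\sum_p2\sqrt{|I_p|}\le2\sqrt{tn}$.
\end{proof}

\section{Combining Procedures}
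\label{sec:combine}

Given an arbitrary permutation $w$, we normalise its values, then its positions, solve the resulting instance, and restore both profiles:
\begin{enumerate}[nosep]
\item Let $U$ be the profile of $w$. Normalise $w$ to obtain $u$.
\item Let $V$ be the profile of $u^{-1}$. Normalise $u^{-1}$, and let $v$ be the inverse of the result.
\item Compute $P(v)$ and $Q(v)$ with the first procedure.
\item Return $P(v)\rw U$ and $Q(v)\rw V$.
\end{enumerate}

\begin{lemma}\label{lem:correct}
The permutation $v$ is $\lfloor2\sqrt{tn}\rfloor$-simple. Moreover, $P(w)=P(v)\rw U$ and $Q(w)=Q(v)\rw V$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:commute}, $Q(u)=Q(w)$ and $Q(v^{-1})=Q(u^{-1})$. The latter means that $P(v)=P(u)$.
Applying Lemma~\ref{lem:normal} to $u$ and to $v^{-1}$, we see that each of $P(v)=P(u)$ and $Q(v)=P(v^{-1})$ respects a partition of size at most $2\sqrt{tn}$.
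Next, $w=u\rw U$ and $u^{-1}=v^{-1}\rw V$, so Lemma~\ref{lem:commute} gives
\[
P(w)=P(u)\rw U=P(v)\rw U,\qquad Q(w)=P(u^{-1})=P(v^{-1})\rw V=Q(v)\rw V.\qedhere
\]
\end{proof}

Let $f(n)=n^{3/2}/\log^{3/2}n$, and let $\tau(n)$ be our worst-case time on instances of length at most $n$, in either direction.
Instances below a constant length are solved by ordinary insertion or its reversal. Otherwise, we rewrite four times, making $2t$ recursive calls each time.
As $t$ is a constant, everything else, including building the tables, takes $\Oh(f(n))$ time. In Section~\ref{sec:inverse} we show that the inverse direction has the same cost. Hence
\[
\tau(n)\le8t\cdot\tau(\lceil n/t\rceil)+\Oh(f(n)).
\]
The ratio $8t\cdot f(\lceil n/t\rceil)/f(n)$ tends to $8/\sqrt t$. With $t=256$ it is at most $3/4$ for all large $n$, and induction gives $\tau(n)=\Oh(f(n))$.
The recursive calls run one after another, so the space is $\Oh(n+n/t+n/t^{2}+\ldots)=\Oh(n)$. These are the bounds of Theorem~\ref{thm:main}.

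The other operations listed in the introduction reduce to this one in $\Oh(n\log n)$ time.
The input of the Robinson--Schensted--Knuth correspondence is a lexicographically sorted list of $n$ pairs $(x,y)$, with repetitions allowed.
Replace the first coordinates by $1,\ldots,n$, and the second ones by their ranks, breaking ties from left to right.
The required tableaux are those of the resulting permutation with the original letters substituted back~\cite[Lemma 7.11.6]{Stanley}.
For the inverse, we number the equal entries of each tableau from left to right.
Two words are Knuth equivalent exactly when their insertion tableaux are equal~\cite{Knuth}.
The rectification of a skew tableau is the insertion tableau of its row word~\cite[Chapter 2]{Fulton}.
The Sch\"utzenberger involution maps $T$ to the insertion tableau of the reversed and complemented word $\row(T)$~\cite[Appendix A]{Fulton}.

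\section{Inverse Correspondence}
\label{sec:inverse}

It remains to recover $w$ from $P=P(w)$ and $Q=Q(w)$ with $8t$ recursive calls and $\Oh(n^{3/2}/\log^{3/2}n)$ additional time. We run both procedures backwards.

\subsection{First procedure}

Suppose that $P$ and $Q$ respect signed partitions of size $M$, with $M$ as in Section~\ref{sec:first}. The unknown permutation is then aligned with these partitions.
The local rules turn out to be their own inverses on all triples that actually occur.

\begin{lemma}\label{lem:involution}
If a node with signs $\varepsilon,\delta$ in the network of an aligned set receives $(a,b,c)$ and produces $(a',b',c')$, then $F_{\varepsilon\delta}(a',b',c')=(a,b,c)$.
\end{lemma}

\begin{proof}
Since $a'+c'=a+c$ and $b'+c'=b+c$, it suffices to show that $\varphi_{\varepsilon\delta}(a',b',c')=c$. We use the bounds from Lemma~\ref{lem:rule}.
\begin{enumerate}[nosep]
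\item $\varepsilon=+$, $\delta=+$. We have $\min\{a',b'\}=\min\{a,b\}+c-c'=c$.
\item $\varepsilon=-$, $\delta=+$. We have $\min\{a'+c',b'\}=c+\min\{a,b-c'\}$, where $b-c'\ge0$. Either $a=0$, or $b\le1\le a$ and so $c'=b$. In both cases the last minimum is $0$.
\item $\varepsilon=+$, $\delta=-$. Exchange the roles of $a$ and $b$ in the previous case.
\item $\varepsilon=-$, $\delta=-$. Here $a,b,a',b'\le1$. If $a=b=c=0$, then all six numbers are $0$. Otherwise $c'=a+b+c-1$, and so $a'+b'+c'-1=a+b+2c-c'-1=c$. \qedhere
\end{enumerate}
\end{proof}

Consequently, reversing all three axes gives a network of the same kind, with the same number on every wire and with the inputs and outputs exchanged.
Our evaluation algorithm and its analysis use only the form of the rules and Lemma~\ref{lem:section}. So, within the same bounds, we can compute $c_0$ from the outputs.
We call this a \emph{backward evaluation}.

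The first $M$ rows of $P$ and $Q$ give all outputs of the network of $S=w$ except $c_M$. To find $c_M$, we recover $R=S_M$.
We know $P(R)$ and $Q(R)$, as they consist of the remaining rows, and we know that they have fewer than $M$ columns. We proceed in three steps.

First, we compute $Q(\overline R)$. Let $R'=\col(Q(R))^{-1}$. By Proposition~\ref{pro:basic}(a,b), $Q(R')=Q(R)$, and so $Q(\overline{R'})=Q(\overline R)$ by Proposition~\ref{pro:basic}(d).
The set $R'$ is aligned with two partitions of size $M$. For positions, $Q(R')$ respects the same partition as $Q$. For values, we use that $\col(Q(R))$ consists of fewer than $M$ decreasing runs.
Thus $\overline{R'}$ is aligned too, and its tableaux have fewer than $M$ rows. One forward evaluation yields $Q(\overline{R'})$.

Second, we now have both $P(\overline R)=P(R)^{\top}$ and $Q(\overline R)$. They have fewer than $M$ rows, so $c_M=0$ in the network of $\overline R$, and we know all its outputs.
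A backward evaluation and Lemma~\ref{lem:counts}(ii) give $\overline R$, and hence $R$.

Third, $R$ supplies the missing outputs of the network of $w$. Another backward evaluation and Lemma~\ref{lem:counts}(ii) give $w$.

\subsection{Second procedure}

Now let $P$ and $Q$ be arbitrary. Define $u$, $v$, $U$, and $V$ for the unknown $w$ as in Section~\ref{sec:combine}.
By Lemma~\ref{lem:commute}, the profile of $P$ is $U$, and normalising $P$ gives $P(u)=P(v)$.
Likewise, $Q=Q(u)=P(u^{-1})$, so the profile of $Q$ is $V$, and normalising $Q$ gives $P(v^{-1})=Q(v)$.
By Lemma~\ref{lem:correct}, $v$ is $\Oh(\sqrt n)$-simple, so we can recover it from these two tableaux as above.
Finally, $u=(v^{-1}\rw V)^{-1}$ and $w=u\rw U$.

We have rewritten four times and evaluated three networks, just as in the forward direction. This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions}

Our improvement is polylogarithmic, and we do not know whether both tableaux can be computed in $\Oh(n^{3/2-\epsilon})$ time for some $\epsilon>0$.
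The recursion does narrow this question down. For any $\gamma>1$ we can choose $t$ with $8t^{1-\gamma}<1$, so an $\Oh(n^{\gamma})$ time algorithm
for $\Oh(\sqrt n)$-simple permutations, in both directions, would give one for all permutations.
Larger boxes are unlikely to help, since a box whose faces fit in $\Oh(\log n)$ bits has only $\Oh(\log^{3/2}n)$ nodes.
Further progress seems to require computing the outputs of the network without passing through its interior.

\end{document}
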